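\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}

\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorm}{Theorem}
\newtheorem{lm}[thm]{Lemma}

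\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\title[Weights and the Grothendieck--Springer correspondence]{Weights and the Grothendieck--Springer correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Safronov's theorem that the parabolic Grothendieck--Springer correspondence is Lagrangian, treating the Lie algebra, group and elliptic versions at once. We show that every isotropic structure on it is non-degenerate for weight reasons, so that no computation with the symplectic forms is needed. The same weights identify the Hamiltonian reductions of a symplectic implosion.
\end{abstract}

\maketitle

\section*{Introduction}

This note derives the main results of Safronov's paper \cite{Saf17} on symplectic implosion from one fact: a parabolic subgroup is contracted onto its Levi factor by a cocharacter.

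\subsection*{Symplectic implosion}

Let $G$ be a split connected reductive group over a field of characteristic zero, with a non-degenerate invariant symmetric pairing on its Lie algebra. Let $E$ be an elliptic curve with a trivialized canonical bundle. The stacks $[\fg/G]$, $\left[\frac{G}{G}\right]$ and $\Bun_G(E)$ are then 1-shifted symplectic in the sense of \cite{PTVV}. The central result of \cite{Saf17} reads as follows (Theorem \ref{thm:main} below).

\begin{theorm}
For any parabolic subgroup $P\subset G$ with Levi factor $M$ the correspondences
\begin{gather*}
[\fg/G]\leftarrow[\fp/P]\rightarrow[\fm/M],\qquad
\left[\tfrac{G}{G}\right]\leftarrow\left[\tfrac{P}{P}\right]\rightarrow\left[\tfrac{M}{M}\right],\\
\Bun_G(E)\leftarrow\Bun_P(E)\rightarrow\Bun_M(E)
\end{gather*}
are Lagrangian.
\end{theorm}

For a Borel subgroup $B$ with torus $H$ the first of these is the Grothendieck--Springer correspondence. It turns Hamiltonian $G$-spaces into Hamiltonian $H$-spaces, which gives a stacky form of the implosions of \cite{GJS} and \cite{DKS}. Safronov shows that reducing the implosion of $X$ at $\lambda\in\fh$ amounts to reducing $X$ with respect to $\T^*(G/B)$ if $\lambda=0$, and along the orbit of $\lambda$ if $\lambda$ is regular. We prove this too, including the comparison of the symplectic forms (Theorem \ref{thm:reduction}).

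\subsection*{Earlier proofs}

The proof in \cite{Saf17} has three parts. Invariant pairings on $\fp$ are classified using roots. The Lie algebra case is reduced, by the explicit formula for the symplectic form, to an exact sequence $0\to\fp\to\fg\oplus\fm\to\fp^*\to0$. The other two cases are deduced from a 2-shifted Lagrangian structure on $\B P$ by the AKSZ theorem for Lagrangian morphisms.

There are also arguments for individual cases. The stack $[\fp/P]$ is the shifted conormal stack of $\B P\to\B G\times\B M$, so the theorem of Calaque \cite{Cal19} applies to it. In classical terms it corresponds to the Hamiltonian space $\T^*(G/U)$, where $U$ is the unipotent radical of $P$. The group case corresponds to the quasi-Hamiltonian space $G\times^U P$ of Boalch \cite{Boa}; see also \cite{Bal} and \cite{CM}.

Closest to our argument is the theorem of Bu \cite{Bu} and Kinjo--Park--Safronov \cite{KPS} that the filtered points of a shifted symplectic stack form a Lagrangian correspondence between the stack and its graded points. It is more general than the theorem above and rests on Halpern-Leistner's theory \cite{HL} of maps out of $[\bA^1/\Gm]$. We use no results from these works, but we take two ideas from them: degenerating a filtered object to its associated graded, and the pattern of weights in Definition \ref{defn:split}.

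\subsection*{Weights}

Non-degeneracy of an isotropic correspondence means that a certain square of complexes is Cartesian. In general this depends on the homotopy filling the square, which is why one usually has to follow that homotopy through the construction of the forms. But a square with two invertible parallel sides is Cartesian whatever the homotopy. Our observation is that this happens in each weight at a point coming from $M$, and that such points suffice.

So we only have to produce some isotropic structure, which functoriality does. Of the symplectic forms we use only that they are natural in the group and non-degenerate. The roots, the exact sequence, the 2-shifted Lagrangian and the AKSZ theorem for Lagrangians all drop out, and the three cases have the same proof.

\subsection*{Structure of the paper}

Section \ref{sect:geometry} proves the weight criterion. Section \ref{sect:reduction} recalls the definitions needed to state the theorems, and Section \ref{sect:implosion} proves them.

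\section{Derived symplectic geometry}
\label{sect:geometry}

We work over a field $k$ of characteristic zero. Stacks are derived Artin stacks locally of finite presentation, so their tangent complexes are perfect. A geometric point is a point over an algebraically closed extension of $k$; when discussing one, we extend scalars to that field.

\subsection{Lagrangian correspondences}

Let $X\xleftarrow{f}L\xrightarrow{q}Y$ be a correspondence between $n$-shifted symplectic stacks. An \emph{isotropic structure} on it is a homotopy $f^*\omega_X\sim q^*\omega_Y$ of closed two-forms. It provides a homotopy filling the square
\begin{equation}
\label{eq:square}
\vcenter{\xymatrix{
\bT_L \ar^-{dq}[r] \ar_{df}[d] & q^*\bT_Y \ar[d] \\
f^*\bT_X \ar[r] & \bL_L[n].
}}
\end{equation}
The bottom arrow is the equivalence $f^*\bT_X\cong f^*\bL_X[n]$ given by $\omega_X$, followed by the transpose of $df$. The right arrow is defined likewise. The structure is \emph{Lagrangian} if this square is Cartesian \cite[Section 1.2]{Cal19}.

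\subsection{A weight criterion}

A complex on $\B\Gm$ is a complex with a weight grading. Hence a morphism $\B\Gm\to L$ grades the fibers of the complexes in \eqref{eq:square} at the underlying point, and the fiber of the whole square is the direct sum of its weight components.

\begin{defn}
\label{defn:split}
A geometric point of $L$ is \emph{split} if it extends to a morphism $\B\Gm\to L$ such that, on fibers,
\begin{enumerate}
\item $df$ identifies $\bT_L$ with the part of $\bT_X$ of weight $\geq0$;
\item $dq$ identifies the part of $\bT_L$ of weight $0$ with $\bT_Y$.
\end{enumerate}
A geometric point $x$ \emph{degenerates} to $x_0$ if there is a morphism $a\colon\bA^1\to L$ with $a(0)\cong x_0$ and $a(t)\cong x$ for all closed points $t\neq0$.
\end{defn}

\begin{lm}
\label{lm:weights}
If every geometric point of $L$ degenerates to a split point, then every isotropic structure on $X\leftarrow L\rightarrow Y$ is Lagrangian.
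\end{lm}
\begin{proof}
Consider the weight $w$ component of \eqref{eq:square} at a split point.
\begin{itemize}
\item If $w>0$, the vertical arrows are equivalences. The left one is so by (1). The right one is $0\to0$, since $\bT_Y$ has weight $0$ and $\bL_L$ has weights $\leq0$.
\item If $w\leq0$, the horizontal arrows are equivalences. The top one is so by (2) for $w=0$, and it is $0\to0$ for $w<0$. The bottom one is an equivalence followed by the transpose of the weight $-w$ component of $df$, which is invertible by (1).
\end{itemize}
Thus the total cofiber $Q$ of \eqref{eq:square} has zero fiber at every split point.

Let $a\colon\bA^1\to L$ be a degeneration of $x$ to a split point. The perfect complex $a^*Q$ has zero fiber at $0$, hence vanishes near $0$, so $Q$ has zero fiber at $x$. As $x$ is arbitrary, $Q=0$ by Nakayama's lemma.
\end{proof}

\section{Hamiltonian reduction}
\label{sect:reduction}

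\subsection{Targets of moment maps}
\label{sect:targets}

Let $\cA$ be any one of the three functors sending a linear algebraic group $K$ with Lie algebra $\fk$ to
\[[\fk/K],\qquad \left[\tfrac{K}{K}\right]=\Map(S^1,\B K),\qquad \Bun_K(E)=\Map(E,\B K),\]
where the quotients are by conjugation. Inner automorphisms of $K$ preserve the isomorphism class of every point of $\cA(K)$, and an algebraic family of homomorphisms induces an algebraic family of morphisms of stacks.

\subsubsection*{Tangent complexes}
For a geometric point $y$ of $\cA(K)$ and a representation $V$ of $K$ let $\C_y(V)$ be, respectively,
\[(V\xrightarrow{\ -y\ }V),\qquad (V\xrightarrow{1-y}V),\qquad \mathrm{R}\Gamma(E,y\times^K V)[1],\]
with the two-term complexes in degrees $-1$ and $0$. For a homomorphism $K\to K'$ the tangent complex of $\cA(K')$ at the image of $y$ is $\C_y(\fk')$, naturally in $K'$. A central cocharacter of $K$ acts by automorphisms of $y$, so it extends $y$ to a morphism $\B\Gm\to\cA(K)$. It acts on $\C_y(V)$ through its action on $V$.

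\subsubsection*{Symplectic structures}
Any $c\in\Sym^2(\fk^*)^K$ defines a closed two-form $\omega_c$ of degree 1 on $\cA(K)$. On $[\fk/K]$ the function $x\mapsto c(x,-)$ is a section of $\fk^*\otimes\cO$, the pullback of $\bL_{\B K}[1]$. So it gives a one-form of degree 1, and $\omega_c$ is its de Rham differential. In the other two cases $c$ is viewed as a closed two-form of degree 2 on $\B K$, and $\omega_c$ is the integral of $\ev^*c$ over $S^1$ or $E$. These definitions commute with pullback: for $\phi\colon K'\to K$ we have
\begin{equation}
\label{eq:natural}
\cA(\phi)^*\omega_c\sim\omega_{\phi^*c}.
\end{equation}
For $K$ reductive and $c$ non-degenerate, $\omega_c$ is the standard 1-shifted symplectic structure on $\cA(K)$; see \cite{Cal15} for $[\fk/K]\cong\T^*[1]\B K$ and \cite[Theorem 2.5]{PTVV} for the mapping stacks.

\subsection{Reduction}
\label{sect:dictionary}

The following two facts from \cite{Cal15} and \cite{Saf16} will be used only in Section \ref{sect:reductions}. First, Lagrangian correspondences compose associatively by fiber product. Second, for a smooth $G$-scheme $X$ with an equivariant map $\mu\colon X\to\fg\cong\fg^*$, a Lagrangian structure on $[X/G]\to[\fg/G]$ is the same as an invariant symplectic form on $X$ with moment map $\mu$. For maps $\mu\colon X\to G$ one gets quasi-Hamiltonian structures in the same way.

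The \emph{reduction of $X$ with respect to} another (quasi-)Hamiltonian $G$-space $Y$ is the 0-shifted symplectic stack
\[[X/G]\times_{\cA(G)}[Y/G].\]
When $Y$ is an adjoint orbit or a conjugacy class, this is the usual reduction along $Y$.

\section{Symplectic implosion}
\label{sect:implosion}

From now on $G$ is split, connected and reductive, and $c\in\Sym^2(\fg^*)^G$ is non-degenerate.

\subsection{Lagrangian structure}

We use the standard description of a parabolic subgroup $P\subset G$ by a cocharacter \cite[Propositions 2.1.8 and 2.2.9]{CGP}. There is $\gamma\colon\Gm\to G$ such that $P$ consists of the elements $g$ for which
\[\phi_t(g)=\gamma(t)g\gamma(t)^{-1}\]
has a limit as $t\to0$. The centralizer of $\gamma$ is a Levi factor $M$. The $\phi_t$ extend to a family of endomorphisms of $P$ over $\bA^1$, with $\phi_0$ the projection onto $M$. If $\fg=\bigoplus_w\fg_w$ is the grading by the weights of $\gamma$, then $\fp=\fg_{\geq0}$ and $\fm=\fg_0$.

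\begin{thm}
\label{thm:main}
The restriction $c_M$ of $c$ to $\fm$ is non-degenerate, and the correspondence
\[
\xymatrix{
& \cA(P) \ar_{f}[dl] \ar^{q}[dr] & \\
(\cA(G),\omega_c) && (\cA(M),\omega_{c_M})
}
\]
carries a natural isotropic structure. Every isotropic structure on it is Lagrangian.
\end{thm}
\begin{proof}
By invariance, $c(\fg_v,\fg_w)=0$ unless $v+w=0$. Hence $c_M$ is non-degenerate, and $c$ and $c_M$ have the same pullback to $\fp$. Now \eqref{eq:natural} gives an isotropic structure $f^*\omega_c\sim q^*\omega_{c_M}$.

Let $x$ be a geometric point of $\cA(P)$ and put $y=q(x)$. Since $\phi_t$ is inner for $t\neq0$, the family $\cA(\phi_t)(x)$ degenerates $x$ to the image $x_0$ of $y$ under $\cA(M)\to\cA(P)$. The cocharacter $\gamma$ is central in $M$, so it extends $y$, and hence $x_0$, to a morphism from $\B\Gm$. The differentials of $f$ and $q$ at $x_0$ are the inclusion and the projection
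\[\bigoplus_{w}\C_y(\fg_w)\longleftarrow\bigoplus_{w\geq0}\C_y(\fg_w)\longrightarrow\C_y(\fg_0),\]
and $\C_y(\fg_w)$ has weight $w$. So $x_0$ is split and Lemma \ref{lm:weights} applies.
\end{proof}

\begin{remark}
The natural isotropic structure is the one considered in \cite{Saf17}, which is induced by the same equality of pairings on $\fp$. Taking $\cA(K)=\B K$ and $\C_y(V)=V[1]$, the proof also shows that $\B G\leftarrow\B P\rightarrow\B M$ is a 2-shifted Lagrangian correspondence.
\end{remark}

\subsection{Reductions of the implosion}
\label{sect:reductions}

Take $P$ to be a Borel subgroup $B=H\ltimes N$, so that $M=H$ and $\fn=\fg_{>0}$. The \emph{implosion} of a Hamiltonian, respectively quasi-Hamiltonian, $G$-space $X$ is defined in \cite{Saf17} as
\[X_{impl}=[X/G]\times_{[\fg/G]}[\fb/N],\qquad\text{respectively}\qquad X_{impl}=[X/G]\times_{\left[\frac{G}{G}\right]}\left[\tfrac{B}{N}\right].\]
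In both cases $[X_{impl}/H]=[X/G]\times_{\cA(G)}\cA(B)$, which is Lagrangian in $\cA(H)$ by Theorem \ref{thm:main}. Let $\lambda$ be an element of $\fh$, respectively $H$. We call it \emph{regular} if its centralizer in $G$ is $H$. Put
\[F_\lambda=\lambda+\fn,\quad\text{respectively}\quad F_\lambda=\lambda N,\qquad\text{and}\qquad Y_\lambda=G\times^B F_\lambda.\]

\begin{thm}
\label{thm:reduction}
The variety $Y_\lambda$ has a unique (quasi-)Hamiltonian structure with moment map $[g,x]\mapsto\Ad_g x$. The $H$-reduction of $X_{impl}$ at $\lambda$ is isomorphic, as a symplectic stack, to the $G$-reduction of $X$ with respect to $Y_\lambda$. Moreover, as (quasi-)Hamiltonian spaces:
\begin{enumerate}
\item for $\lambda=0\in\fh$ we have $Y_\lambda\cong\T^*(G/B)$;
\item for regular $\lambda$ the space $Y_\lambda$ is the adjoint orbit, respectively the conjugacy class, of $\lambda$.
\end{enumerate}
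\end{thm}
\begin{proof}
The projections $\fb\to\fh$ and $B\to H$ are smooth with fiber $F_\lambda$ over $\lambda$. So composing $\cA(B)$ with the Lagrangian $[\{\lambda\}/H]\to\cA(H)$ gives a Lagrangian $[F_\lambda/B]=[Y_\lambda/G]\to\cA(G)$. This is the required structure on $Y_\lambda$, and associativity of composition gives
\[[X_{impl}/H]\times_{\cA(H)}[\{\lambda\}/H]\cong[X/G]\times_{\cA(G)}[Y_\lambda/G].\]

For the rest, identify $F_\lambda$ with $\fn$ by $v\mapsto\lambda+v$, respectively $v\mapsto\lambda\exp v$. Then $\gamma$ acts linearly on $F_\lambda$ with positive weights and contracts it to $\lambda$.

The moment map prescribes the contractions of the two-form with the vector fields of the action. Two structures therefore differ by an invariant two-form annihilated by these vector fields, and such a form is determined by its pullback to the fiber $F_\lambda$ of $Y_\lambda\to G/B$. The pullback is $\gamma$-invariant, so it vanishes: the linear coordinates on $F_\lambda$ and their differentials all have negative weight. This proves uniqueness. Hence in (1) and (2) it suffices to identify the $G$-varieties and their moment maps.

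For (1), the pairing identifies $\fn=\fg_{>0}$ with $(\fg/\fb)^*$. So $Y_0=G\times^B(\fg/\fb)^*=\T^*(G/B)$, with its usual moment map.

For (2), the $B$-orbit of $\lambda$ is $B/H$, which has dimension $\dim F_\lambda$ and is therefore open in $F_\lambda$. A $\gamma$-stable neighborhood of $\lambda$ is all of $F_\lambda$. So $F_\lambda\cong B/H$, and the moment map identifies $Y_\lambda\cong G/H$ with the $G$-orbit of $\lambda$.
\end{proof}

For $\lambda=1\in H$ the theorem gives the reduction with respect to $Y_1=G\times^B N$, the Springer resolution of the unipotent variety.

\begin{remark}
For $\lambda\in\fh$ our notion of regularity is the usual one, since centralizers of semisimple elements of $\fg$ are connected. For $\lambda\in H$ it is not enough to ask that the identity component of the centralizer be $H$. For example, if $\lambda=\mathrm{diag}(1,-1)\in\mathrm{PGL}_2$, then $Y_\lambda\cong G/H$ is a double cover of the conjugacy class.
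\end{remark}

\begin{remark}
By definition $X_{impl}=[(X\times_{\fg}\fb)/N]$. For $X=\T^*G\cong G\times\fg$, with the second projection as moment map, this is $G\times^N\fb$, the universal implosion of \cite{Saf17}.
\end{remark}

\end{document}
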